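# Removing Data Heterogeneity Influence Can Slow Decentralized Learning by Any Power of the Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** D²/Exact-Diffusion, EXTRA, gradient tracking and SCAFFOLD cancel the bias that heterogeneous data induce in decentralized SGD (D-SGD) and FedAvg. Their worst-case guarantees are better, yet they can train neural networks less well. Yuan, Alghunaim and Huang posed this discrepancy as an open question. We prove that the correction itself can be the cause.

We consider a single neuron learning a teacher of information exponent $k\ge3$ in dimension $d$, with the data divided among the nodes by label. Unmodified D-SGD, with a constant learning rate, finds the global minimizer in $O(\log d)$ iterations from $O(d\log^3d)$ samples, for every $k$. In contrast, every linear method that removes the heterogeneity bias needs $\tilde\Omega(d^{k/2-1})$ iterations and $\tilde\Omega(d^{k-1})$ samples, uniformly over small learning rates. So do parallel SGD and D-SGD on shuffled data. The results allow time-varying networks, local steps and momentum. The lower bound rests on a transformation, valid for arbitrary smooth costs, that turns any corrected method into a preconditioned parallel SGD up to quadratic errors.

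## 1 Introduction

In decentralized learning, $n$ nodes with private data cooperate to solve

$$\min_{x\in\mathbb R^d}\ f(x)=\frac1n\sum_{i=1}^n f_i(x),\qquad f_i(x)=\mathbb E_{(a,y)\sim D_i}F(x;a,y).\tag{1}$$

The usual benchmark is parallel SGD (P-SGD), which averages all gradients at every iteration. D-SGD averages only among neighbors. When the distributions $D_i$ differ, its iterates carry a bias, and many *corrected* methods have been designed to cancel it [2–6]. Yuan, Alghunaim and Huang [1] showed that this cancellation shortens the time needed to match P-SGD on convex problems.

Their paper ends by noting that D-SGD can nevertheless beat the corrected methods in deep learning, and it asks for this gap to be closed. We study the underlying question:

*Can removing the influence of data heterogeneity make a learning problem fundamentally harder?*

### 1.1 Main Results

The answer is yes, and the loss can be any power of the dimension. Let $a\sim\mathcal N(0,I_d)$ and $y=\sigma(\langle v,a\rangle)$, where $v$ is an unknown unit vector and $\sigma$ is the normalized Hermite polynomial of degree $k\ge3$. We fit the neuron $\sigma(\langle x,a\rangle/\|x\|)$ with the square loss, from a common random initialization, using fresh samples. Samples are assigned to nodes according to their labels. Table 1 gives the cost of learning.

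| Method | Data | Iterations | Samples |
|---|---|---|---|
| **D-SGD, FedAvg** | label-skewed | $O(\log d)$ | $O(d\log^3d)$ |
| D²/Exact-Diffusion, EXTRA, gradient tracking, SCAFFOLD | label-skewed | $\tilde\Omega(d^{k/2-1})$ | $\tilde\Omega(d^{k-1})$ |
| P-SGD | label-skewed | $\tilde\Omega(d^{k/2-1})$ | $\tilde\Omega(d^{k-1})$ |
| Any of the above | shuffled | $\tilde\Omega(d^{k/2-1})$ | $\tilde\Omega(d^{k-1})$ |

*Table 1. The network and $k$ are fixed, and $d\to\infty$. Upper bounds are for vanishing loss. Lower bounds are for any nonvanishing correlation with $v$. Corollary 1 gives the ranges of learning rate and batch size.*

All rows have the same objective $f$. The node index carries no extra information, because it is generated from the label.

The mechanism is as follows. Near the initialization, the local costs have curvatures $-h_i$ in the direction $v$, and these sum to zero. The average cost is therefore flat. D-SGD keeps each node slightly displaced by the local gradients. The displacements interact with the local curvatures and produce a drift that is *quadratic* in $h$, so it survives averaging. A corrected method removes the displacements, and the drift disappears with them.

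### 1.2 Contributions

- We prove global convergence from nearly linear sample size for every linear method with a positive response to heterogeneity (Theorem 1). This includes D-SGD on static and time-varying networks, and FedAvg.
- We prove a lower bound for every linear method with no lasting response to heterogeneity (Theorem 2). It holds for both small and large batches.
- We give a pathwise reduction of corrected methods to preconditioned P-SGD (Lemma 3). It needs neither convexity nor similarity of the local costs.

### 1.3 Related Works

**Heterogeneity correction.** The theory of [1] has been extended to gradient tracking and to non-convex costs [8, 9]. Recent work gives accelerated convex rates [10, 11]. The non-convex results bound the gradient norm, which in our problem is already tiny at initialization, so they do not conflict with Table 1. Difficulties of corrected methods in deep learning are reported in [12]. For SCAFFOLD, [13] attributes them to the edge of stability. Our obstruction is present at arbitrarily small learning rates.

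**Implicit regularization.** The second-order drift described above is known from Taylor expansions of local updates [14, 15]. The backward error analysis in [16] finds that SCAFFOLD cancels its leading term. Related expansions for D-SGD appear in [17, 18]. An expansion to any fixed order in the learning rate is insufficient for our lower bound, because the learning rate may be constant while the horizon is a power of $d$.

**Benefits of heterogeneity.** The closest work is that of Collins et al. [19]. With population gradients in multi-task linear regression, they show that FedAvg recovers a shared representation and centralized gradient descent does not. Their guarantee concerns the representation, not minimization of the global loss. Our separation concerns the global loss, counts samples, and covers the whole corrected family. The possibility that partitioning by label speeds up optimization is also studied in [20].

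**Single-index models.** The $d^{k-1}$ barrier for one-pass SGD on one machine is due to Ben Arous, Gheissari and Jagannath [21]; see [22] for unprojected SGD. Polynomial teachers can be learned from nearly linear sample size by transforming labels [23, 24] or reusing batches [25, 26]. Extracting a direction from label slices goes back to [27]. What is new here is that local averaging achieves this without transforming labels or reusing samples, and that bias correction restores the barrier.

### 1.4 Notations

A *stack* $w=(w_i)_{i\le n}$ contains one vector per node. Its mean is $\bar w$, and its norm is the largest norm of a component. Matrices of size $n\times n$ act on the node index, $\|\cdot\|_\infty$ is their maximum absolute row sum, and $J=\mathbf 1\mathbf 1^T/n$.

For $x\in\mathbb R^d$, write $x_\parallel=\langle v,x\rangle v$, $x_\perp=x-x_\parallel$ and $u(x)=\langle v,x\rangle/\|x\|$. For $p,q\in(0,1]$, let

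$$\|x\|_{p,q}=\max\{\|x_\parallel\|/p,\ \|x_\perp\|/q\},\qquad\text{so that}\quad\|x\|\le\sqrt2\,\|x\|_{p,q}.$$

Derivatives carry the induced operator norms. Constants $c,C$, and those hidden in $\asymp$, may depend on the model, on $n$ and on the method. They do not depend on $d$, $v$, time, the batch size $B$ or the learning rate $\gamma$, unless stated. The notation $\tilde\Omega$ hides powers of $\log d$.

## 2 Preliminaries and Assumptions

### 2.1 Assumptions

**Assumption 1 (Single-index data).** Node $i$ draws $(z,y)$ from a law $Q_i$ on $\mathbb R^2$ that has all moments and does not depend on $d$. It observes $y$ and $a=zv+a_\perp$, where $a_\perp\sim\mathcal N(0,I-vv^T)$ is independent of $(z,y)$. The loss is $F(x;a,y)=\ell(\langle x,a\rangle/\|x\|,y)$. The function $\ell$ is smooth in its first argument, and $\ell$ and each of these derivatives grow at most polynomially in both arguments.

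Let $Z\sim\mathcal N(0,1)$ be independent of $(z,y)$. Then $f_i(x)=-\varphi_i(u(x))$, where

$$\varphi_i(u)=-\mathbb E_{Q_i}\,\ell\big(uz+\sqrt{1-u^2}\,Z,\ y\big).$$

These functions are smooth on $[-1,1]$ (Appendix A). Put $\varphi=\frac1n\sum_i\varphi_i$ and $h_i=\varphi_i''(0)$.

**Assumption 2 (Information exponent).** Every $\varphi_i'(0)$ is zero. For some $k\ge3$, the first nonzero derivative of $\varphi$ at $0$ has order $k$. Moreover, $\varphi'>0$ on $(0,1]$.

In particular, the vector $h=(h_1,\dots,h_n)^T$ satisfies $\mathbf 1^Th=0$.

**Proposition 1 (Label skew).** Let $\sigma$ be an even or odd polynomial with positive leading coefficient, with $\mathbb E\sigma(Z)^2=1$, and with lowest Hermite degree $k\ge3$. Suppose that $c_\sigma:=\frac12\mathbb E[\sigma(Z)^2(Z^2-1)]\ne0$. For the normalized Hermite polynomial, $c_\sigma=k$.

Let $z\sim\mathcal N(0,1)$, $y=\sigma(z)$ and $\ell(s,y)=\frac12(y-\sigma(s))^2$. Send each sample to node $i$ with probability $\pi_i(y)$, where $\mathbb E\pi_i(y)=1/n$. Then Assumptions 1 and 2 hold, and

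$$h_i=c_\sigma\,(1-\mathbb E_{Q_i}z^2).$$

If $n$ is large enough in terms of $\sigma$, sorting the data by label into $n$ equal parts gives $h\ne0$. For every $n\ge2$, there are splits arbitrarily close to uniform with $h\ne0$. (Proof is in Appendix A.)

### 2.2 Linear Methods

All nodes start at the same point $x_0$, drawn uniformly from the unit sphere. At iteration $t$, node $i$ computes the average $g_{i,t}$ of $B$ fresh sample gradients at its iterate $x_{i,t}$.

**Definition 1.** A *linear method* has iterates $x_{i,t}=c_t+\delta_{i,t}$, where $c_0=x_0$ and

$$c_{t+1}=c_t-\gamma\bar g_t,\qquad \delta_t=-\gamma\sum_{s<t}A_{t,s}\,g_s,\qquad\|A_{t,s}\|_\infty\le C_A\lambda^{t-s}.\tag{2}$$

Here $\lambda\in(0,1)$, and the $n\times n$ matrices $A_{t,s}$ are deterministic and do not depend on $d$ or $\gamma$. Define

$$K_t=\sum_{s<t}A_{t,s},\qquad\theta_t=\frac1n h^TK_th.$$

- The method is **corrected** if $\|K_t(I-J)\|_\infty\le C_A\lambda^t$ for all $t$.
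- It has **gain** $\Theta>0$ if, for some $N$, the average of $\theta_t$ over every $N$ consecutive iterations is at least $\Theta$.

To interpret the first condition, replace the gradients by constant vectors that sum to zero, as the vectors $\nabla f_i(x^\star)$ do. A method is corrected exactly when its iterates then return to $x_0$ geometrically fast.

Call a sequence of symmetric doubly stochastic matrices $W_t$ *mixing* if $\|W_{t-1}\cdots W_s-J\|$ decays geometrically in $t-s$, uniformly in $s$.

**Proposition 2 (Classification).**

(a) The following methods are corrected: P-SGD; D²/Exact-Diffusion and EXTRA with a constant mixing matrix; gradient tracking with any mixing sequence; and SCAFFOLD with full participation. They remain corrected when fed exponential moving averages of the gradients.

(b) Let $h\ne0$. D-SGD, $x_{t+1}=W_t(x_t-\gamma g_t)$, has gain $\underline\lambda\|h\|^2/(8n)$ for every mixing sequence with $W_t\succeq\underline\lambda I\succ0$. FedAvg [7] with $N\ge2$ local steps has gain $(N-1)\|h\|^2/(2n)$.

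(Proof is in Appendix A.)

Every connected undirected graph admits a constant matrix as in (b), for example the matrix $\bar W=(I+W)/2$ used in [1].

### 2.3 Gradient and Noise Bounds

Write $G_i=\nabla f_i$ and $G=\nabla f$. Let $\psi_i(u)=\varphi_i'(u)/u$ and $\psi=\frac1n\sum_i\psi_i$. These functions are smooth, with $\psi_i(0)=h_i$ and $|\psi(u)|\le C|u|^{k-2}$.

**Lemma 1 (Gradients).** With $u=u(x)$,

$$G_i(x)=\alpha_i(x)\,x_\parallel+\chi_i(x)\,x_\perp,\qquad\alpha_i=-\frac{\psi_i(u)(1-u^2)}{\|x\|^2},\qquad\chi_i=\frac{\psi_i(u)u^2}{\|x\|^2}.\tag{3}$$

Hence $\|G_i(x)\|\le C|u|\sqrt{1-u^2}/\|x\|$. If $\|x\|_{p,q}\le12\|x\|$, then, uniformly in $p$ and $q$,

$$\|D^jG_i(x)\|_{p,q}\le \frac{C}{\|x\|^{1+j}}\quad(j=0,1,2),\qquad\|G(x)\|_{p,q}\le\frac{C|u|^{k-2}}{\|x\|}.$$

**Lemma 2 (Noise).** Let $\xi_i$ be the error of a batch gradient of node $i$ at $x$. For every unit vector $w$,

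$$\mathbb E\|\xi_i\|^4\le\frac{Cd^2}{B^2\|x\|^4},\qquad\mathbb E\langle w,\xi_i\rangle^4\le\frac C{B^2\|x\|^4}.$$

There is a node $i$ for which $\mathbb E\|\xi_i\|^2\ge cd/(B\|x\|^2)$ whenever $|u(x)|\le c$ and $d\ge3$.

(Proofs are in Appendix A.)

## 3 Fundamental Transformation

This section is deterministic and does not use Assumptions 1 and 2. Let $\|\cdot\|_*$ be any norm, and let $G_1,\dots,G_n$ be $C^2$ vector fields with mean $G$. Run a linear method with $g_{i,t}=G_i(x_{i,t})+\xi_{i,t}$, where the errors $\xi_{i,t}$ are arbitrary. Define

$$\zeta_{i,t}=\gamma\big(G(c_t)+\xi_{i,t}\big),\qquad b_t=\|\zeta_t\|_*.$$

Thus $\zeta_t$ involves only the *global* gradient and the noise.

**Lemma 3 (Transformed recursion).** Suppose that the method is corrected, or that all $G_i$ coincide. Given $L$, there are $\gamma_0,b_*,C>0$, depending only on $L,C_A,\lambda$, with the following property. Let $\gamma\le\gamma_0$ and $1\le R_0\le R_1\le\cdots$. Assume that, for all $t<\tau$,

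- (a) $\|D^jG_i\|_*\le LR_t^{-1-j}$ for $j=0,1,2$ on the ball $\mathcal B_t=\{x:\|x-c_t\|_*\le R_t/8\}$;
- (b) $b_t\le b_*R_t$.

Then, for every $T\le\tau$, we have $\|\delta_T\|_*\le R_T/8$ and

$$\Big\|c_T-c_0+\sum_{t<T}P_t\zeta_t\Big\|_*\le C\gamma\Big(\gamma+\max_{t<T}b_t+\sum_{t<T}\frac{b_t^2}{R_t^3}\Big).\tag{4}$$

Here $P_t$ is a linear map from stacks to vectors. It is determined by $t$ and $c_t$, is defined whenever (a) holds at time $t$, and satisfies $\|P_tw-\bar w\|_*\le C\gamma\|w\|_*$. (Proof is in Appendix B.)

Two features of (4) are essential. The only error that accumulates is quadratic in $b_t$. Also, $P_t$ is known before the samples at time $t$ are drawn, so centered noise remains a martingale.

**Remark 1 (Plateaus).** Take the Euclidean norm, $R_t=1$ and exact gradients. Suppose that, on the unit ball around $x_0$, the $f_i$ have bounded derivatives up to order three and $\|\nabla f\|\le\kappa$. Then (4) gives $\|c_t-x_0\|\le C(\gamma\kappa t+\gamma^2)$ while the right side is at most $1/2$. A corrected method therefore inherits every plateau of $f$, however large the local gradients are compared with $\kappa$.

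## 4 Convergence Results: Uncorrected Methods

**Theorem 1 (Convergence property).** Under Assumptions 1 and 2, consider a linear method with gain $\Theta>0$. There is $\gamma_0>0$ such that the following holds for every fixed $\gamma\in(0,\gamma_0]$. Let

$$B\ge d\log^2d,\qquad T=\Big\lceil\frac{40\log d}{\Theta\gamma^2}\Big\rceil.$$

Conditionally on $u(x_0)>0$, with probability tending to one as $d\to\infty$,

$$\max_i\Big\|\frac{x_{i,T}}{\|x_{i,T}\|}-v\Big\|\le\frac{C}{\gamma^2(\log d)^{2/3}}.$$

(Proof is in Appendix C.)

The conditioning event has probability $1/2$. If every $Q_i$ is invariant under $z\mapsto-z$, the theorem also applies with $-v$ in place of $v$. The method then recovers $\pm v$ with probability tending to one.

**Remark 2 (Network topology).** For D-SGD with a constant matrix having orthonormal eigenpairs $(\lambda_j,q_j)$,

$$\theta_t\longrightarrow\frac1n\sum_{j\ge2}\frac{\lambda_j}{1-\lambda_j}\langle q_j,h\rangle^2.$$

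The factors $1/(1-\lambda_j)$, which magnify the heterogeneity error in convex analyses, here magnify the signal. For exact averaging, $W=J$, the gain is zero.

## 5 Lower Bound: Corrected Methods and Homogeneous Data

**Theorem 2 (Lower bound).** Under Assumptions 1 and 2, consider a linear method. Suppose that it is corrected, or that all $Q_i$ coincide. There are constants $\gamma_0,c_0,C,d_0>0$ such that, for all $d\ge d_0$, $\gamma\in(0,\gamma_0]$, $B\ge1$ and

$$T\le c_0\max\Big\{\frac{d^{k/2-1}}{\gamma(\log d)^{k-2}},\ \frac{d^{k-1}}{B(\log d)^{2k-4}}\Big\},\tag{5}$$

we have

$$\mathbb P\Big(\max_{i,\ t\le T}|u(x_{i,t})|>\frac{\log d}{\sqrt d}\Big)\le C\Big(\frac1{\log d}+\frac{\gamma^2d}B\Big).$$

(Proof is in Appendix D.)

Both $\gamma$ and $B$ may depend on $d$. The quantity $\gamma^2d/B$ is the order of the squared length of the noise in the first step. It is small whenever that noise is short compared with $x_0$.

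**Corollary 1 (Separation).** In Proposition 1, take the normalized Hermite polynomial of degree $k\ge3$ and any split with $h\ne0$.

1. For every sufficiently small fixed $\gamma$, the methods in Proposition 2(b) reach loss $o(1)$ at all nodes using $O(\log d)$ iterations and $O(d\log^3d)$ samples. The success probability is $1-o(1)$ for even $k$, and at least $1/2-o(1)$ for odd $k$.
2. Let $\gamma\le\gamma_0$ and $\gamma^2d/B\to0$. With probability $1-o(1)$, every corrected method has loss $1-o(1)$ at all nodes until it has used both $\tilde\Omega(d^{k/2-1})$ iterations and $\tilde\Omega(d^{k-1})$ samples. On shuffled data, the same is true of every linear method.

**Proof.** Here $f(x)=1-u(x)^k$. For the first claim, apply Theorem 1 with $B=\lceil d\log^2d\rceil$. For even $k$, each $Q_i$ is invariant under $z\mapsto -z$. The second claim is Theorem 2. ∎

The parameters used in part 1 are among those covered by part 2.

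## 6 Conclusion and Discussion

On a standard feature-learning problem, the heterogeneity bias of D-SGD is what makes fast learning possible. Cancelling it, by an algorithmic correction or by shuffling the data, multiplies the sample complexity by $\tilde\Omega(d^{k-2})$. It also turns a logarithmic iteration count into a polynomial one. Matching P-SGD is therefore not always the right goal for a decentralized method.

Our results concern one normalized neuron, fresh samples and a fixed number of nodes. The lower bound does not cover learning rates above $\gamma_0$, learning-rate schedules, or nonlinear updates such as Adam. We prove that correction can cause the gap raised in [1]. How much of the gap observed in deep networks is due to this mechanism remains open.

## Appendix A: Preliminaries

Primes on $\ell$ denote derivatives in its first argument. Gaussian integration by parts gives $\varphi_i'(u)=-\mathbb E_{Q_i}[z\ell'-u\ell'']$, with the derivatives evaluated at $(uz+\sqrt{1-u^2}Z,y)$. The same rule can be applied repeatedly, and each resulting expression is continuous on $[-1,1]$. Hence $\varphi_i$ is smooth there, and

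$$\varphi_i'(0)=-\mathbb E_{Q_i}[z\,\ell'(Z,y)],\qquad h_i=-\mathbb E_{Q_i}[(z^2-1)\,\ell''(Z,y)].\tag{6}$$

### A.1 Proof of Proposition 1

Let $\sigma_j$ be the normalized Hermite coefficients of $\sigma$. Then $\varphi(u)=\sum_{j\ge k}\sigma_j^2u^j-1$, which has the required properties. Since $k\ge3$, we have $\mathbb E\sigma'(Z)=\mathbb E\sigma''(Z)=0$. By parity, $\mathbb E\sigma(Z)\sigma'(Z)=0$. Thus $\mathbb E_Z\ell'(Z,y)=0$ and $\mathbb E_Z\ell''(Z,y)=\frac12\mathbb E(\sigma^2)''(Z)=c_\sigma$. Substitution in (6) gives $\varphi_i'(0)=0$ and the formula for $h_i$. For the Hermite polynomial, $\mathbb E[Z^2\sigma(Z)^2]=2k+1$, so $c_\sigma=k$.

The event $\mathcal E=\{y>\max_{[-1,1]}\sigma\}$ has positive probability and implies $z^2>1$. If $1/n<\mathbb P(\mathcal E)$, the node with the largest labels sees only samples in $\mathcal E$, so its $h_i$ is nonzero. For arbitrary $n\ge2$, take $\pi_{1},\pi_2=1/n\pm\epsilon(1_{\mathcal E}-\mathbb P(\mathcal E))$ with $0<\epsilon\le1/n$, and $\pi_i=1/n$ otherwise. Then $\mathbb E_{Q_1}z^2-1=n\epsilon\,\mathbb E[(z^2-1)1_{\mathcal E}]>0$. ∎

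### A.2 Proof of Proposition 2

**(a)** It suffices to check that $\delta_t$ decays geometrically after a single input $g_s$, and also under a constant input with zero mean. For P-SGD, $\delta_t=0$.

With $\bar W=(I+W)/2$, $x_{-1}=x_0$ and $g_{-1}=0$, D²/Exact-Diffusion is

$$x_{t+1}=\bar W\big(2x_t-x_{t-1}-\gamma(g_t-g_{t-1})\big).$$

EXTRA has the gradient term outside $\bar W$. In both cases the mean follows (2). On an eigenvector of $\bar W$ with eigenvalue $\mu\in(0,1)$, the characteristic polynomial is $r^2-2\mu r+\mu$. Its roots have modulus $\sqrt\mu<1$. A constant input enters only at $t=0$, so both properties hold.

Gradient tracking is $x_{t+1}=W_tx_t-\gamma y_t$ and $y_{t+1}=W_ty_t+g_{t+1}-g_t$, with $y_0=g_0$. Here $\bar y_t=\bar g_t$. On $\mathbf 1^\perp$ these are two geometrically stable recursions in cascade, and a constant input again enters only at $t=0$.

SCAFFOLD (with unit server step and zero initial control variates) takes $N$ local steps along $g_{i,t}-z_i+\bar z$ and then averages. Here $z_i$ is the average gradient of node $i$ in the previous round. Thus $\delta_t$ depends on at most $2N$ past inputs. For a constant input it vanishes after the first round.

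A moving average with parameter $\beta\in[0,1)$ replaces $A_{t,s}$ by

$$-\beta^{t-s}J+(1-\beta)\sum_{s\le l<t}\beta^{l-s}A_{t,l}.$$

It replaces $K_t(I-J)$ by $\sum_{l<t}(1-\beta^{l+1})A_{t,l}(I-J)$. Both still decay geometrically.

**(b)** For D-SGD, $A_{t,s}=W_{t-1}\cdots W_s-J$. The bounded sequence $w_t=K_th$ satisfies $w_{t+1}=W_t(w_t+h)$. Put $M_t=W_t^{-1}-I$, so that $0\preceq M_t\preceq\underline\lambda^{-1}I$ and $h=(w_{t+1}-w_t)+M_tw_{t+1}$. Then

$$h^Tw_{t+1}=\tfrac12\big(\|w_{t+1}\|^2-\|w_t\|^2\big)+\tfrac12\|w_{t+1}-w_t\|^2+w_{t+1}^TM_tw_{t+1}.$$

Also $\|h\|^2\le2\|w_{t+1}-w_t\|^2+2\underline\lambda^{-1}w_{t+1}^TM_tw_{t+1}$. Hence the last two terms in the display sum to at least $\underline\lambda\|h\|^2/4$. The first term telescopes, and a long enough window gives the claimed gain. For FedAvg, $K_t=(t\bmod N)(I-J)$. ∎

### A.3 Proofs of Lemmas 1 and 2

The chain rule gives $G_i(x)=-\varphi_i'(u)(v-ux/\|x\|)/\|x\|$. This yields (3) and the Euclidean bound. The scalar functions $\alpha_i,\chi_i$ have $j$th Euclidean derivatives bounded by $C\|x\|^{-2-j}$, independently of $d$. The projections $x\mapsto x_\parallel$ and $x\mapsto x_\perp$ have norm at most one for $\|\cdot\|_{p,q}$, and $\|\cdot\|\le\sqrt2\|\cdot\|_{p,q}$. The product rule now gives the bounds on $D^jG_i$. Averaging (3) over $i$ gives the bound on $G$.

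With $\hat x=x/\|x\|$, a sample gradient equals

$$\ell'(\langle\hat x,a\rangle,y)\,(I-\hat x\hat x^T)a/\|x\|.\tag{7}$$

The factor $\ell'$, each unit projection of $a$, and $\|a\|/\sqrt d$ have bounded moments of every order. For $B$ independent centered copies of a random vector $X$, we have $\mathbb E\|\sum X_b\|^4\le3B^2\mathbb E\|X\|^4$. The two upper bounds in Lemma 2 follow.

The component of $a$ orthogonal to $v$ and $x$ is a standard Gaussian independent of $\ell'$. Therefore $\mathbb E\|\xi_i\|^2\ge(d-2)\mathbb E_{Q_i}[\ell'^2]/(B\|x\|^2)$. At $u=0$ this expectation is positive for some $i$, since otherwise $\varphi$ would be constant. Continuity in $u$ completes the proof. ∎

## Appendix B: Proof of Lemma 3

All norms in this appendix are $\|\cdot\|_*$. Put $\Delta_t=c_{t+1}-c_t$. Define the stacks $\tilde G(c)=(G_i(c)-G(c))_i$ and $E_t=(G_i(x_{i,t})-G_i(c_t))_i$, so that

$$\gamma g_t=\zeta_t+\gamma E_t+\gamma\tilde G(c_t).$$

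Let $S_{t,s}=\sum_{l\le s}A_{t,l}$, which satisfies $\|S_{t,s}\|_\infty\le C\lambda^{t-s}$. Summation by parts in (2) gives

$$\Delta_t=-\bar\zeta_t-\gamma\bar E_t,\tag{8}$$

$$\delta_t=-\sum_{s<t}A_{t,s}(\zeta_s+\gamma E_s)+\gamma\sum_{s<t}S_{t,s}\big(\tilde G(c_{s+1})-\tilde G(c_s)\big)-\gamma K_t\tilde G(c_t).\tag{9}$$

The stack $\tilde G$ has zero mean. For a corrected method, the last term in (9) is therefore $O(\gamma\lambda^t)$ as long as the $G_i(c_t)$ are bounded. If the $G_i$ coincide, it is zero. This is the only use of either hypothesis.

**Step 1: size of the deviations.** Fix $\mu\in(\lambda,1)$, and for $t\ge-1$ let

$$e_t=\gamma\mu^t+\sum_{0\le s\le t}\mu^{t-s}b_s.$$

Since $e_t\ge\mu e_{t-1}$,

$$\sum_{s\le t}\lambda^{t-s}e_s\le Ce_t.\tag{10}$$

We claim that $\|\delta_t\|\le C_1e_{t-1}$ for $t\le\tau$, and $\|\Delta_t\|\le2e_t$ for $t<\tau$.

Suppose that both bounds hold before time $t$. By (b), $e_s\le\gamma+b_*R_s/(1-\mu)$. Hence $x_{i,s}$ and $c_{s+1}$ lie in $\mathcal B_s$ for $s<t$, provided that $\gamma_0$ and $b_*$ are small in terms of $C_1$. Then (a), (9) and (10) give

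$$\|\delta_t\|\le C\big(1+\gamma(C_1+1)\big)e_{t-1},$$

with $C$ independent of $C_1$. Take $C_1=2C$ and then $\gamma_0$ small. By (8), $\|\Delta_t\|\le b_t+\gamma LC_1e_{t-1}\le2e_t$. This proves the claim, and with it $\|\delta_t\|\le R_t/8$.

**Step 2: linearization.** Define the linear maps

$$\mathcal D(c)\delta=(DG_i(c)\delta_i)_i,\qquad H(c)\delta=\frac1n\sum_iDG_i(c)\delta_i.$$

Taylor's formula and Step 1 turn (8) and (9) into

$$\Delta_t=-\bar\zeta_t-\gamma H(c_t)\delta_t+O(\gamma e_t^2/R_t^3),\tag{11}$$

$$\delta_t=\sum_{s<t}\big[U_{t,s}(c_s)\delta_s+V_{t,s}(c_s)\zeta_s\big]+r_t,\tag{12}$$

where

$$U_{t,s}(c)=-\gamma A_{t,s}\mathcal D(c)-\gamma^2S_{t,s}D\tilde G(c)H(c),\qquad V_{t,s}(c)\zeta=-A_{t,s}\zeta-\gamma S_{t,s}D\tilde G(c)\bar\zeta.$$

These satisfy $\|U_{t,s}\|\le C\gamma\lambda^{t-s}$ and $\|V_{t,s}\|\le C\lambda^{t-s}$. The remainder satisfies

$$\|r_t\|\le C\gamma\lambda^t+C\gamma\sum_{s<t}\lambda^{t-s}e_s^2/R_s^3.$$

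**Step 3: an adjoint equation.** The term $\gamma H(c_t)\delta_t$ in (11) is linear in the deviations, so summing its norm would lose too much. We instead sum it exactly, in the spirit of the Poisson equation method [28].

For any $c$ with $\max_i\|DG_i(c)\|\le L$, consider

$$Y_s(c)=\gamma H(c)+\sum_{t>s}Y_t(c)U_{t,s}(c),\qquad s\ge0.\tag{13}$$

Since $\sum_{t>s}\|U_{t,s}\|\le C\gamma\le1/2$, this is a contraction on bounded sequences. Its solution satisfies $\|Y_s(c)\|\le C\gamma$. Subtracting the equations at two points gives

$$\sup_s\|Y_s(c)-Y_s(c')\|\le C\gamma\max_i\|DG_i(c)-DG_i(c')\|.$$

In particular, for $s<t<\tau$,

$$\|Y_t(c_t)-Y_t(c_s)\|\le C\gamma\sum_{s\le l<t}e_l/R_l^3.\tag{14}$$

By (13),

$$\sum_{s<T}\gamma H(c_s)\delta_s=\sum_{t<T}Y_t(c_t)\delta_t-\sum_{s<T}\sum_{t>s}Y_t(c_s)U_{t,s}(c_s)\delta_s.$$

Insert (12) in the first sum on the right, and write $\Sigma=\sum_{l<T}e_l^2/R_l^3$. We make three changes to the result.

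- Dropping the remainders $r_t$ costs at most $C\gamma^2(1+\Sigma)$.
- Replacing $Y_t(c_t)$ by $Y_t(c_s)$ costs at most $C\gamma\sum_{s\le l<t<T}\lambda^{t-s}e_se_l/R_l^3\le C\gamma\Sigma$, by (14) and (10).
- Extending the sum over $t$ to infinity costs at most $C\gamma e_{T-1}$, by (10).

The terms containing $U$ now cancel. Define

$$P_s\zeta=\bar\zeta+\sum_{t>s}Y_t(c_s)V_{t,s}(c_s)\zeta.$$

This map has the stated properties. Summing (11) gives

$$\Big\|c_T-c_0+\sum_{s<T}P_s\zeta_s\Big\|\le C\gamma(\gamma+e_{T-1}+\Sigma).$$

Finally, $e_{T-1}\le C(\gamma+\max_{t<T}b_t)$. Cauchy–Schwarz and the monotonicity of $R_t$ give $\Sigma\le C(\gamma^2+\sum_{t<T}b_t^2/R_t^3)$. This proves (4). ∎

## Appendix C: Proof of Theorem 1

We choose a small constant $u_*\le1/2$, then $\gamma_0$, and then take $d$ large in terms of $\gamma$. Only times $t\le T$ are considered.

Put $\eta=(\log d)^{-2/3}$ and $\xi_{i,t}=g_{i,t}-G_i(x_{i,t})$. By Lemma 2, Markov's inequality and a union bound, the inequalities

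$$\|x_{i,t}\|\,\|\xi_{i,t}\|\le\eta,\qquad\|x_{i,t}\|\,|\langle v,\xi_{i,t}\rangle|\le\eta/\sqrt d\tag{15}$$

hold for all $i$ and $t$, except with probability $CT/(\eta\log d)^4=o(1)$. The density of $u(x_0)$ is $O(\sqrt d)$, so $u(x_0)\ge\sqrt{\eta/d}$ with conditional probability $1-o(1)$. We work on these events. The rest of the proof is deterministic.

Write

$$u_t=u(c_t),\quad\rho_t=\|c_t\|,\quad\omega_t=\sqrt{1-u_t^2},\quad q_t=\max\{\omega_t,\eta/\gamma^2\},\quad\|\cdot\|_t=\|\cdot\|_{u_t,q_t}.$$

Let $\tau$ be the first time at which $\rho_t\notin[1/2,2]$ or $u_t<u_0/2$. We will show that this never happens.

**Step 1: the drift.** Let $t<\tau$. On the ball $\mathcal B_t=\{x:\|x-c_t\|_t\le1/8\}$, we have $\|x\|\ge1/4$ and $\|x\|_t\le3$. By Lemma 1, $\|D^jG_i\|_t\le L$ there for $j\le2$, with $L$ a constant.

Suppose that the nodes lie in $\mathcal B_t$. For large $d$, (15) gives $\|\xi_t\|_t\le4\gamma^2$, and hence $\|g_t\|_t\le L+1$. The next step then changes each of $u_t,q_t,\rho_t$ by a factor between $e^{-C\gamma}$ and $e^{C\gamma}$.

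If the nodes lay in $\mathcal B_s$ for all $s<t$, it follows that $\|\cdot\|_t\le e^{C\gamma(t-s)}\|\cdot\|_s$. Choose $\gamma_0$ so that $\lambda e^{C\gamma}\le(1+\lambda)/2$. Then (2) gives $\|\delta_t\|_t\le C\gamma\le1/8$. By induction, the nodes lie in $\mathcal B_t$ for all $t<\tau$.

The same estimates give $\|g_{i,s}-G_i(c_t)\|_t\le C\gamma(t-s)e^{C\gamma(t-s)}$ for $s<t$. Substituting in (2), we obtain

$$\delta_{i,t}=-\gamma\sum_j[K_t]_{ij}G_j(c_t)+O(\gamma^2).$$

Taylor's formula then gives

$$c_{t+1}-c_t=-\gamma G(c_t)+\frac{\gamma^2}n\sum_{i,j}[K_t]_{ij}\,DG_i(c_t)G_j(c_t)+O(\gamma^3).\tag{16}$$

Both errors are measured in $\|\cdot\|_t$.

**Step 2: a potential.** Let $\Lambda(x)=\log\langle v,x\rangle-\log\|x_\perp\|$ and $\Lambda_t=\Lambda(c_t)=\log(u_t/\omega_t)$. For scalars $a$ and $b$, we have $D\Lambda(x)[ax_\parallel+bx_\perp]=a-b$. By (3), $D\Lambda[G]=-\psi(u)/\|x\|^2$. At $x=c_t$ we also have

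$$D\Lambda[DG_i\,G_j]=\alpha_i\alpha_j-\chi_i\chi_j+D(\alpha_i-\chi_i)[G_j]=\frac{h_ih_j}{\rho_t^4}+O(u_t).$$

Suppose that $\omega_t\ge\eta/\gamma^2$. The first two derivatives of $\Lambda$ are then bounded on $\mathcal B_t$ in the norm $\|\cdot\|_t$. By (16) and Lemma 1, $\|c_{t+1}-c_t\|_t\le C(\gamma u_t+\gamma^2)$. Hence

$$\Lambda_{t+1}-\Lambda_t=\frac{\gamma\psi(u_t)}{\rho_t^2}+\frac{\gamma^2\theta_t}{\rho_t^4}+O(\gamma^2u_t+\gamma^3).\tag{17}$$

**Step 3: leaving the plateau.** Let $t_1$ be the first time at which $u_t\ge u_*$. The first term on the right of (17) is nonnegative. Over a window of $N$ iterations, $\rho_t$ changes by $O(\gamma)$, so the average of $\theta_t/\rho_t^4$ is at least $\Theta/16-C\gamma$. For small $u_*$ and $\gamma_0$, it follows that

$$\Lambda_t-\Lambda_s\ge\frac{\Theta\gamma^2}{32}(t-s)-C\gamma^2,\qquad s\le t\le\min\{t_1,\tau\}.\tag{18}$$

In particular, $u_t\ge e^{-C\gamma^2}u_0\ge u_0/2$ in this range. Before $t_1$ we have $u_t\le e^{\Lambda_t}\le2u_*$. Summing (18) backward from the last such time gives

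$$\gamma^2\sum_{t<\min\{t_1,\tau\}}u_t^2\le Cu_*^2,\tag{19}$$

with $C$ independent of $u_*$.

**Step 4: convergence.** Let $\psi_*=\min_{[u_*,1]}\psi>0$. If $u_t\ge u_*$ and $\omega_t\ge\eta/\gamma^2$, then (17) is at least $\gamma\psi_*/8$ for small $\gamma_0$. If $\omega_t<\eta/\gamma^2$, then Step 1 gives $\omega_{t+1}\le2\eta/\gamma^2$. Thus, for $t_1\le t\le\tau$, we have $u_t\ge\max\{u_*,u_0/2\}$ and

$$q_t\le\max\big\{u_*^{-1}e^{-\gamma\psi_*(t-t_1)/8},\ 2\eta/\gamma^2\big\}.\tag{20}$$

**Step 5: the norm.** By (7), $\langle x_{i,t},g_{i,t}\rangle=0$. Therefore

$$\rho_{t+1}^2-\rho_t^2=\frac{2\gamma}n\sum_i\langle\delta_{i,t},g_{i,t}\rangle+\gamma^2\|\bar g_t\|^2.$$

Lemma 1 and (15) give $\|g_t\|\le C(u_tq_t+\eta)$. Using (2), Cauchy–Schwarz, (19) and (20), we find for $t\le\tau$ that

$$|\rho_t^2-1|\le C\gamma^2\sum_{s<t}(u_sq_s+\eta)^2\le Cu_*^2+C(u_*)\,\gamma+CT\eta^2/\gamma^2.$$

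Since $T\eta^2\to0$, our order of choices makes this at most $1/2$. Steps 3 and 4 exclude the other stopping condition. Hence $\tau>T$.

Finally, $\Lambda_0\ge-\log d$, and $\Lambda_t\le0$ before $t_1$. By (18), $t_1\le33\log d/(\Theta\gamma^2)$ for large $d$. Then (20) gives $q_T\le2\eta/\gamma^2$. Each $x_{i,T}$ lies in $\mathcal B_T$, so $\langle v,x_{i,T}\rangle>0$, $\|x_{i,T}\|\ge1/4$ and $\|(x_{i,T})_\perp\|\le3q_T$. The theorem follows. ∎

## Appendix D: Proof of Theorem 2

Put

$$\varepsilon=\frac{\log d}{\sqrt d},\qquad\kappa=\varepsilon^{k-2},\qquad\nu=\frac{\gamma^2d}B,\qquad\|\cdot\|_*=\|\cdot\|_{\varepsilon,1}.$$

We may assume $\nu\le1$, since the claim is otherwise trivial. Condition (5) reads

$$T\le c_0\max\{1/(\gamma\kappa),\ d/(B\kappa^2)\}.$$

Let $\xi_{i,t}=g_{i,t}-G_i(x_{i,t})$, and let $\mathbb E_t$ denote expectation given everything before the samples at time $t$.

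**Step 1: a comparison martingale.** Set $X_0=x_0$ and $R_0=1$. For $t<\tau$, with $P_t$ from Lemma 3, define

$$m_t=\gamma P_t\xi_t,\qquad X_{t+1}=X_t-m_t,\qquad R_{t+1}^2=R_t^2+\mathbb E_t\|m_t\|^2.$$

Here $\tau$ is the first time $t$ at which one of the following conditions fails:

- (S1) $|\langle v,X_t\rangle|\le\varepsilon R_t/8$ and $\big|\|X_t\|^2-R_t^2\big|\le R_t^2/4$;
- (S2) $\|c_t-X_t\|_*\le R_t/8$;
- (S3) $\gamma\|\xi_s\|_*\le b_*R_s/2$ for all $s<t$;
- (S4) $\sum_{s<t}\gamma^2\|\xi_s\|_*^2/R_s^3\le C_*$, where $C_*$ is fixed in Step 3.

The comparison processes are frozen after $\tau$.

Let $t<\tau$. By (S1) and (S2), every $x$ with $\|x-c_t\|_*\le R_t/8$ satisfies

$$R_t/2\le\|x\|\le3R_t/2,\qquad|u(x)|\le\varepsilon.\tag{21}$$

Lemma 1 therefore gives hypothesis (a) of Lemma 3 with a constant $L$, so $P_t$ is well defined. It also gives $\|G(c_t)\|_*\le C\kappa/R_t$. Together with (S3), this yields hypothesis (b) at all earlier times, for small $\gamma_0$. By Lemma 3, all nodes satisfy (21) at time $t$. It thus suffices to bound $\mathbb P(\tau\le T)$.

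**Step 2: growth of the scale.** For $t<\tau$, Lemma 2, (21), $d\varepsilon^2\ge1$ and independence across nodes give

$$\gamma^4\,\mathbb E_t\|\xi_t\|_*^4\le C\nu^2/R_t^4,\qquad\gamma^2\,\mathbb E_t\|\bar\xi_t\|^2\asymp\nu/R_t^2.\tag{22}$$

Since $\|m_t-\gamma\bar\xi_t\|\le C\gamma^2\|\xi_t\|_*$, we get $\mathbb E_t\|m_t\|^2\asymp\nu/R_t^2$ for small $\gamma_0$. Hence $R_{t+1}^4-R_t^4\asymp\nu$, and

$$R_t^4\asymp1+\nu t\qquad(t\le\tau).\tag{23}$$

By (5), $\nu T\le d^k$. Sums over $t<\min\{\tau,T\}$ therefore satisfy

$$\sum_t\frac\nu{R_t^4}\le C\log d,\qquad\sum_t\frac\nu{R_t^5}\le C.\tag{24}$$

**Step 3: (S1), (S3) and (S4) rarely fail.** We use a Hájek–Rényi inequality. If $D_t$ are martingale differences and $w_t>0$ are predictable and nondecreasing, then

$$\mathbb P\Big(\exists\,t\le T:\Big|\sum_{s<t}D_s\Big|>aw_t\Big)\le\frac4{a^2}\,\mathbb E\sum_{s<T}\frac{D_s^2}{w_s^2}.\tag{25}$$

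This follows from summation by parts and Doob's inequality for $\sum D_s/w_s$.

We have $\mathbb E_tm_t=0$, and $\|P_tw\|_*\le2\max_i\|w_i\|/\varepsilon$ for every stack $w$. Thus each of the functionals $\langle v,P_tw\rangle/\varepsilon$ and $\langle X_t,P_tw\rangle/R_t$ has the form $\sum_i\langle p_i,w_i\rangle$, with predictable vectors of length $\|p_i\|\le C/\varepsilon$. Lemma 2 gives

$$\frac{\mathbb E_t\langle v,m_t\rangle^2}{\varepsilon^2R_t^2}+\frac{\mathbb E_t\langle X_t,m_t\rangle^2}{R_t^4}\le\frac{C\nu}{R_t^4\log^2d}.\tag{26}$$

Also $\mathbb P(|\langle v,x_0\rangle|>\varepsilon/16)\le C/\log^2d$. Apply (25) to $\langle v,m_t\rangle$ with weights $\varepsilon R_t$. Apply it again, with weights $R_t^2$, to the increments of $\|X_t\|^2-R_t^2$, which are

$$-2\langle X_t,m_t\rangle+\|m_t\|^2-\mathbb E_t\|m_t\|^2.$$

By (22), (24) and (26), (S1) fails by time $\min\{\tau,T\}$ with probability at most $C(1/\log d+\nu)$.

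By (22) and Markov's inequality, (S3) fails with probability at most $C\,\mathbb E\sum_t\nu^2/R_t^8\le C\nu$.

The summands in (S4) have conditional means at most $C\nu/R_t^5$ and conditional second moments at most $C\nu^2/R_t^{10}$. By (24), the means sum to at most a constant, which we call $C_*-1$. By Doob's inequality, (S4) fails with probability at most $C\nu$.

**Step 4: (S2) cannot fail alone.** Suppose that $\tau\le T$ and that (S3) and (S4) hold at $\tau$. Lemma 3 then applies with horizon $\tau$. Let

$$\Gamma=\gamma\sum_{t<\tau}\|G(c_t)\|_*.$$

By (23), $\sum_{t<\tau}R_t^{-1}\le C\tau/R_\tau$. Using (23) again and then (5),

$$\frac\Gamma{R_\tau}\le\frac{C\gamma\kappa\tau}{R_\tau^2}\le C\kappa\min\Big\{\gamma\tau,\ \sqrt{\tau B/d}\Big\}\le C\sqrt{c_0}.$$

Moreover, $\max_{t<\tau}b_t\le b_*R_\tau$ and $\sum_{t<\tau}b_t^2/R_t^3\le2C_*+2\Gamma$. Therefore (4) yields

$$\|c_\tau-X_\tau\|_*\le2\Gamma+C\gamma(R_\tau+C_*+\Gamma)\le C(\sqrt{c_0}+\gamma)R_\tau.$$

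For small $c_0$ and $\gamma_0$ this is at most $R_\tau/8$, so (S2) holds at $\tau$.

Thus $\tau\le T$ requires one of the failures bounded in Step 3. Hence $\mathbb P(\tau\le T)\le C(1/\log d+\nu)$. ∎
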